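\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ts}{\mathcal A}
\newcommand{\tv}{\mathbb{TV}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
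\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{ex*}{Example}

\title[Fullness of Exceptional Sequences]{Fullness of Exceptional Sequences on Rational Surfaces and $\CC^*$-Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an exceptional sequence of line bundles of maximal length on a rational surface is full if and only if there is no $\Ext^2$ between its members, and if and only if it is deformation equivalent to a sequence obtained by augmentation. As an application, all such sequences are full on anticanonical rational surfaces, and on rational $\CC^*$-surfaces of Picard rank at most $11$. This bound is sharp: in every rank from $12$ on, we construct a rational $\CC^*$-surface carrying such a sequence which is not full, and hence a phantom category.
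\end{abstract}

\maketitle

\section*{Introduction}

L.~Hille and M.~Perling \cite{HP} encode an exceptional sequence of line bundles of length $\rk K_0(X)$ on a rational surface $X$ by a cycle $\Ts$ of divisor classes, called a \emph{toric system}. These classes intersect like the boundary curves of a toric surface $\tv(\Ts)$. The basic examples are the \emph{constructible} toric systems, which arise from Hirzebruch surfaces by a procedure parallel to blowing up, and which are always full. A.~Hochenegger and N.~Ilten \cite[Main Theorem 3]{HI} used degenerations of $\CC^*$-surfaces to prove that on a toric surface of Picard rank $3$ or $4$, every exceptional toric system is constructible, and thus full. They also found a nonconstructible one in rank $5$. On other rational surfaces, fullness can fail as well.

\begin{ex*}
Let $X$ be the blowup of $\PP^2$ in ten general points, and let $\iota$ be the involution $D\mapsto -D-2(D.K)K$ of $\Pic(X)$. J.~Krah \cite{Kra} showed that $\iota$ takes the full sequence $(\CO,\CO(E_1),\ldots,\CO(E_{10}),\CO(H),\CO(2H))$ to an exceptional sequence which is not full. Observe that $\Ext^2(\CO,\CO(\iota E_1))$ is dual to $H^0(\CO(E_1-K))$, which is nonzero because nine points lie on a cubic.
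\end{ex*}

Our first result says that such an $\Ext^2$ is the only obstruction to fullness. It also shows in what form constructibility survives on arbitrary rational surfaces. We call two pairs $(X,\Ts)$ and $(X',\Ts')$ \emph{deformation equivalent} if a chain of smooth families leads from one to the other, see Definition~\ref{def:family}. The families need not be homogeneous, and the toric systems along the way need not be exceptional.

\begin{mainthm}\label{main:1}
Let $(L_1,\ldots,L_n)$ be an exceptional sequence of line bundles of length $\rk K_0(X)$ on a smooth projective rational surface $X\neq\PP^2$, with toric system $\Ts$. The following are equivalent:
\begin{enumerate}
\item The sequence is full.
\item $\Ext^2(L_i,L_j)=0$ for all $i,j$.
\item $(X,\Ts)$ is deformation equivalent to a surface with a constructible toric system.
\item $(X,\Ts)$ is deformation equivalent to $\tv(\Ts)$ with its canonical toric system.
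\end{enumerate}
\end{mainthm}

In particular, strongly exceptional sequences of line bundles of this length are always full. Condition (4) is a version of the expectation of A.~Bondal, discussed in \cite{HI}, that $X$ should be related to $\tv(\Ts)$ by degeneration.

Fullness is known to be an open condition in families, see \cite{Hu,BOR}. The difficult direction is degeneration. For homogeneous degenerations of constructible toric systems, a sufficient condition for the limit to be full is given in \cite[Main Theorem 2]{HI}. We obtain a necessary and sufficient one, for all families and all full toric systems.

\begin{mainthm}\label{main:2}
Let $(X,\Ts)$ and $(X',\Ts')$ be deformation equivalent, with $\Ts$ full exceptional. Then $\Ts'$ is full exceptional if and only if it is exceptional.
\end{mainthm}

We then determine exactly how far the fullness statement of Hochenegger and Ilten extends among $\CC^*$-surfaces.

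\begin{mainthm}\label{main:3}
Let $X$ be a smooth projective rational surface. Every exceptional sequence of line bundles of length $\rk K_0(X)$ is full if
\begin{enumerate}
\item $|-K_X|\neq\emptyset$, for instance if $X$ is toric or has Picard rank at most $10$; or
\item $X$ is a $\CC^*$-surface of Picard rank at most $11$.
\end{enumerate}
For every $\rho\geq 12$, there is a rational $\CC^*$-surface of Picard rank $\rho$ with an exceptional sequence of line bundles of length $\rho+2$ which is not full.
\end{mainthm}

For del Pezzo surfaces, fullness goes back to \cite{KO}. Augmentations on del Pezzo and weak del Pezzo surfaces are studied in \cite{EL,EXZ}. The orthogonal of a non-full sequence of length $\rk K_0(X)$ is a \emph{phantom}, a nonzero admissible subcategory with trivial Grothendieck group. Phantoms have been ruled out on del Pezzo surfaces \cite{Pir}, on blowups of very general points of a smooth cubic \cite{BK}, and on surfaces with a smooth anticanonical curve \cite[Appendix B]{MXY25}. Part (1) concerns only line bundles, but the anticanonical divisor may be singular, reducible or nonreduced. In the other direction, the phantoms of \cite{Kra,KKL,MXY25,MXY26,HLSZ} live on blowups of points in general position. Our surface of rank $12$ is an explicit blowup of $\PP^2$ over just two points. We apply Krah's method to a new toric system, and the required vanishing can be checked by hand.

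Hochenegger \cite{Hoc} conjectured that on a toric surface, every exceptional toric system can be made constructible by spherical twists in $(-2)$-curves, and is consequently full. The conclusion holds by Main Theorem~\ref{main:3}, but Example~\ref{ex:toric} disproves the first assertion. Thus the deformations in Main Theorem~\ref{main:1} cannot be replaced by such twists.

The paper is structured as follows. Section~\ref{sec:basics} recalls toric systems and their behaviour in families. In Section~\ref{sec:def}, we deform toric systems to constructible ones, and deduce a vanishing statement on the original surface. In Section~\ref{sec:deg}, we use this vanishing to pass fullness to a special fiber, and prove Main Theorems~\ref{main:1} and~\ref{main:2}. Section~\ref{sec:cstar} contains the proof of Main Theorem~\ref{main:3} and the toric example.

\section{Exceptional Sequences and Toric Systems}\label{sec:basics}

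We fix notation in Section~\ref{sec:ts}, recall augmentation in Section~\ref{sec:aug}, and discuss families in Section~\ref{sec:fam}.

\subsection{Basics}\label{sec:ts}

All surfaces are smooth, projective and rational over $\CC$. We write $K$ for the canonical class, $\omega=\CO(K)$, and $H^i(D)=H^i(X,\CO(D))$. A class $D$ is \emph{effective} if $H^0(D)\neq0$, and \emph{acyclic} if all $H^i(D)$ vanish. No positive multiple of $K$ is effective. Together with Serre duality, this shows:
\begin{equation}\label{eqn:dichotomy}
\text{if $\chi(D)\geq1$, then exactly one of $D$ and $K-D$ is effective.}
\end{equation}

A sequence of line bundles $(L_1,\ldots,L_n)$ is \emph{exceptional} if $\Ext^\bullet(L_j,L_i)=0$ for $j>i$, and \emph{full} if it generates $\D^b(X)$. From now on $n=\rk K_0(X)=\rho+2$, where $\rho$ is the Picard rank; thus $K^2=10-\rho$. On $\PP^2$, every such sequence is a twist of the full sequence $(\CO,\CO(1),\CO(2))$. We therefore assume $n\geq4$ when discussing toric systems.

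\begin{definition}[\cite{HP}]
A \emph{toric system} is a tuple $\Ts=(A_1,\ldots,A_n)$ in $\Pic(X)$, indexed modulo $n$, with $\sum A_i=-K$, $A_i.A_{i+1}=1$, and $A_i.A_j=0$ whenever $j\neq i,i\pm1$. Its \emph{associated sequence} is $L_j=\CO(A_1+\cdots+A_{j-1})$, $1\leq j\leq n$. We call $\Ts$ (full) exceptional if this sequence is.
\end{definition}

By \cite{HP}, every exceptional sequence of $n$ line bundles is a twist of one associated to a toric system. Moreover, for each toric system $\Ts$ there is a toric surface $\tv(\Ts)$ whose boundary curves have the self-intersection numbers $A_1^2,\ldots,A_n^2$. These curves form its \emph{canonical toric system}. If $n\geq5$, then $A_j^2=-1$ for some $j$. Furthermore, $A_i^2\geq-1$ for at least three indices $i$, since this holds whenever the $i$th ray generator of the fan is a vertex of the convex hull of all ray generators.

An \emph{interval} is a nonempty proper subset $I\subset\ZZ/n\ZZ$ of consecutive indices. Put $A_I=\sum_{i\in I}A_i$ and $k_I=-K.A_I$. The complement $I^c$ is again an interval, with $A_I+A_{I^c}=-K$ and $A_I.A_{I^c}=2$. Hence
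\[
A_I^2=k_I-2,\qquad \chi(-A_I)=0,\qquad \chi(A_I)=k_I.
\]

\begin{lemma}\label{lem:exc}
A toric system is exceptional if and only if no class $-A_I$ is effective.
\end{lemma}
\begin{proof}
Exceptionality means that $-A_I$ is acyclic whenever $n\notin I$. We have $\chi(-A_I)=0$, and $H^2(-A_I)$ is dual to $H^0(-A_{I^c})$.
\end{proof}

We call an exceptional toric system \emph{$\Ext^2$-free} if $\Ext^2(L_i,L_j)=0$ for all $i,j$. Equivalently, $K-A_I$ is not effective for any interval $I$ with $n\notin I$.

\subsection{Augmentation}\label{sec:aug}

Let $\Ts$ be a toric system on $X$, and blow up a point of $X$, with exceptional curve $E$. Omitting pullbacks, the \emph{augmentation} of $\Ts$ at position $i$ is
\[
\Aug_i\Ts=(A_1,\ldots,A_{i-1},A_i-E,E,A_{i+1}-E,A_{i+2},\ldots,A_n).
\]
Conversely, a toric system one of whose members is a $(-1)$-curve is an augmentation of the system formed by the pushforwards of its other members. Here we allow cyclic renumbering, which affects neither exceptionality nor fullness.

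\begin{lemma}[{\cite[Lemma 3.4]{HI}}]\label{lem:aug}
A toric system $\Ts$ is exceptional, respectively full exceptional, if and only if $\Aug_i\Ts$ is.
\end{lemma}

By \cite[Proposition 5.2]{HP}, every exceptional toric system on a Hirzebruch surface $\F_r$ is full, and up to cyclic renumbering has the form
\begin{equation}\label{eqn:hirz}
(P,Q,P,Q'),\qquad\text{$P$ the fiber class of a ruling.}
\end{equation}
A toric system is \emph{constructible} if it arises from such a system by repeated augmentation. Constructible toric systems are full exceptional. Canonical toric systems are constructible, since a toric blowup augments them.

\subsection{Families}\label{sec:fam}

\begin{definition}\label{def:family}
A \emph{family of toric systems} is a smooth proper morphism $\pi\colon\cX\to S$ to a smooth connected variety, whose fibers $\cX_s$ are rational surfaces, together with $n$ line bundles on $\cX$ which restrict to a toric system $\Ts_s$ on each $\cX_s$. \emph{Deformation equivalence} of pairs $(X,\Ts)$ is the equivalence relation generated by being fibers of one family.
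\end{definition}

The homogeneous deformations of \cite{HI} give examples. The \emph{universal blowup} of $\cX\to S$ is the blowup of the diagonal in $\cX\times_S\cX$, viewed as a family over $\cX$. Its fibers are all the one-point blowups of the surfaces $\cX_s$.

Suppose that all $\Ts_s$ are exceptional, and let $\cL_1,\ldots,\cL_n$ be the associated sequence on $\cX$. For a perfect complex $G$ on $\cX$, set
\[
\Lambda_i(G)=\Cone\big(\cL_i\otimes\pi^*R\pi_*(\cL_i^{-1}\otimes G)\to G\big),\qquad \Lambda=\Lambda_1\circ\cdots\circ\Lambda_n.
\]
This construction commutes with derived restriction to fibers. On a fiber, $\Lambda$ is left adjoint to the inclusion of
\[
\cP=\{P\in\D^b(\cX_s)\mid \Ext^\bullet(L_i,P)=0\text{ for all }i\},
\]
and the sequence is full exactly when $\cP=0$.

\begin{lemma}[cf.~\cite{Hu}]\label{lem:open}
In a projective family of toric systems, the loci where $\Ts_s$ is exceptional, exceptional and $\Ext^2$-free, or full exceptional are open.
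\end{lemma}
\begin{proof}
The first two are open by semicontinuity. If $\CO(1)$ is relatively very ample, then $G=\CO\oplus\CO(1)\oplus\CO(2)$ restricts to a classical generator on each fiber \cite[Theorem 4]{Orl}. Within the exceptional locus, the non-full locus is therefore the image of the support of $\Lambda(G)$, which is closed.
\end{proof}

\section{Deformations of Toric Systems}\label{sec:def}

In this section, we first deform a given surface to one with few rational curves, and study toric systems there. Moving the blown-up points and then contracting is also the strategy of \cite{LZ} for nonrational surfaces. We then show how to carry information back to the original surface.

\subsection{Good Surfaces}

Call a surface \emph{good} if $-K.C\geq1$ for every irreducible rational curve $C$ on it. A blowdown of a good surface is good. The next argument is due to T.~de Fernex \cite[Proposition 2.4]{dF}.

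\begin{lemma}\label{lem:good}
Every pair $(X,\Ts)$ is a fiber of a projective family of toric systems whose very general fiber is a good surface.
\end{lemma}
\begin{proof}
Write $X$ as an iterated blowup of $\F_r$. Projectivizing the universal extension of $\CO(r)$ by $\CO$ on $\PP^1$ gives a family containing $\F_r$, with general fiber $\F_0$ or $\F_1$. Taking the universal blowup $\rho-2$ times gives a family containing $X$, to which all line bundles on $X$ extend.

One of its fibers is the blowup of $\F_0$ or $\F_1$ in very general points $p_i$ of a smooth anticanonical curve $D$. This fiber is good. Indeed, a rational curve $C$ differs from the elliptic curve $D$, so $-K.C\geq0$, with equality only if $C$ and $D$ are disjoint. In that case, writing $C=M-\sum m_iE_i$, we get $M|_D\sim\sum m_ip_i$. Then all $m_i$ vanish by the choice of the points, contradicting the ampleness of $D$ on $\F_0$ or $\F_1$.

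Now consider the nonconstant stable maps of genus zero to the fibers which have nonnegative degree on $K$. They are parametrized by countably many spaces proper over the base. The images of these spaces are closed and miss the good fiber just found. All fibers outside these images are good.
\end{proof}

\begin{lemma}\label{lem:minusone}
Let $\Ts$ be an exceptional toric system on a good surface, with $n\geq5$. If some $A_I$ is effective, then some $A_j$ is the class of a $(-1)$-curve.
\end{lemma}
\begin{proof}
Let $Z\in|A_I|$. Since $-Z$ is acyclic, we have $Z\neq0$, $H^0(\CO_Z)=\CC$ and $H^1(\CO_Z)=0$. So each component $C$ of $Z$ is a smooth rational curve, with $-K.C\geq1$ and $C^2\geq-1$. It follows that $k_I\geq1$, and that $Z$ is a $(-1)$-curve if $k_I=1$.

Choose $I$ minimal with $A_I$ effective. Suppose that $I$ is a disjoint union of intervals $J$ and $J'$. We may assume $k_J\geq1$. By minimality and \eqref{eqn:dichotomy}, $K-A_J$ is effective. Then so is $K-A_J+A_I=-A_{(J')^c}$, contradicting Lemma~\ref{lem:exc}. Hence $I=\{i\}$, and we may assume $k_i\geq2$.

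We claim that $Z$ is nef. If $Z$ is a prime divisor, this holds since $Z^2=k_i-2$. Otherwise, write $Z=C+Z'$ for a component $C$. The kernel $\CO_C(-Z')$ of $\CO_Z\to\CO_{Z'}$ has no sections, so $Z'.C\geq1$ and $Z.C\geq0$.

Now take $j$ with $A_j^2=-1$. Then $j\neq i$ and $(K-A_j).Z\leq-2$, so $K-A_j$ is not effective. Since $k_j=1$, the class $A_j$ is effective, and thus a $(-1)$-curve.
\end{proof}

\subsection{Constructibility}

\begin{prop}\label{prop:constr}
On a good surface, an exceptional toric system which is full or $\Ext^2$-free is constructible.
\end{prop}
\begin{proof}
We use induction on $n$. The case $n=4$ holds by definition, so let $n\geq5$.

We first find an effective $A_I$. If $\Ts$ is $\Ext^2$-free, take $i\neq n$ with $A_i^2\geq-1$; then $A_i$ is effective by \eqref{eqn:dichotomy}. Suppose instead that $\Ts$ is full and no $A_I$ is effective. Then $\Ext^{\leq0}(L_i,L_j)=0$ for $i\neq j$. The extension closure of a full exceptional sequence with this property is the heart of a bounded t-structure \cite[Lemma 3.14]{Mac}. This heart is contained in the heart $\Coh(X)$, hence equal to it. This is absurd, as it consists of vector bundles.

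By Lemma~\ref{lem:minusone}, some $A_j=E$ is a $(-1)$-curve. Let $p\colon X\to X'$ contract it, and let $\Ts'=(p_*A_i)_{i\neq j}$, numbered in the inherited order. By Lemma~\ref{lem:aug}, $\Ts'$ is exceptional, and it is full if $\Ts$ is. The sum over an interval of $\Ts'$ avoiding the last index has the form $p_*A_I$ with $n\notin I$. Since $A_I.E\geq-1$ and
\[
K-A_I=p^*(K_{X'}-p_*A_I)+(1+A_I.E)E,
\]
the system $\Ts'$ is $\Ext^2$-free if $\Ts$ is. The induction hypothesis now applies to $\Ts'$.
\end{proof}

\begin{prop}\label{prop:canonical}
If $\Ts$ is constructible, then $(X,\Ts)$ is deformation equivalent to $\tv(\Ts)$ with its canonical toric system.
\end{prop}
\begin{proof}
A system \eqref{eqn:hirz} is determined by the ruled surface and the number $Q^2$, which has the parity of $r$. The first family in the proof of Lemma~\ref{lem:good} deforms it to the system with the same number on $\F_0$ or $\F_1$. This applies equally to the canonical toric system of $\tv(\Ts)$, which settles the case $n=4$. Taking universal blowups shows that augmentations of deformation equivalent pairs at the same position are deformation equivalent, whichever points are blown up. The claim follows by induction.
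\end{proof}

\subsection{Adjoint Divisors}

A class which is not effective on a general fiber may become effective on a special one. We will see that this cannot happen for the classes $mK-A_I$, provided that $-A_I$ stays acyclic.

Let $\Sigma(X)$ be the set of effective classes $D$ with $\chi(D)\geq1$, and let $\Gamma(X)\subset\Pic(X)\otimes\RR$ be the closed convex cone which it generates.

\begin{lemma}\label{lem:cone}
The cone $\Gamma(X)$ has the following properties.
\begin{enumerate}
\item It contains all nef classes, all $(-1)$-curves, and $p^*\Gamma(X')$ for any blowdown $p\colon X\to X'$.
\item It is invariant under the reflection $s_C(D)=D+(D.C)C$ in any $(-2)$-curve $C$.
\item It is preserved by parallel transport of $\Pic(\cX_s)=H^2(\cX_s,\ZZ)$ in a smooth proper family.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\Sigma(X)$ contains the $(-1)$-curves, $p^*\Sigma(X')$, and high multiples of every ample class.

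(2) No class $K+cC$ with $c\in\ZZ$ is effective. For $c\leq0$ this is clear. For $c>0$ it follows by induction, as $(K+cC).C<0$. Now let $D\in\Sigma(X)$. Then $\chi(s_CD)=\chi(D)$, and $K-s_CD$ is not effective, since its sum with $D$ is not. So $s_CD\in\Sigma(X)$ by \eqref{eqn:dichotomy}.

(3) Since $H^2(\CO_{\cX_s})=0$, any class $D$ on a fiber extends to a line bundle locally on the base in the analytic topology. Suppose $\chi(D)\geq1$. The loci where $D$, respectively $K-D$, is effective are closed, and they are complementary by \eqref{eqn:dichotomy}. Hence both are open.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $G$ be an effective divisor with $H^1(G-mK)=0$ for some $m\geq1$.
\begin{enumerate}
\item An irreducible curve $C$ with $G.C<0$ is either a $(-1)$-curve, or a $(-2)$-curve with $G.C=-1$. In the second case, $s_CG=G-C$ is effective, and $s_CG-mK$ has the same cohomology as $G-mK$.
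\item $G\in\Gamma(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=G-mK$.

(1) The divisor $G-C$ is effective and $C^2<0$. Assume that $C$ is not a $(-1)$-curve, so that $K.C\geq0$. The group $H^2(D-C)$ is dual to $H^0((m+1)K-(G-C))=0$. Hence $H^1(\CO_C(D))=0$, and Riemann--Roch gives $D.C\geq p_a(C)-1$. Therefore
\[
0>G.C\geq p_a(C)-1+mK.C.
\]
This forces $p_a(C)=K.C=0$ and $G.C=D.C=-1$. The last claim holds because $\CO_C(D)$ is acyclic.

(2) We use induction on $\rho\geq1$, and for fixed $X$ on the degree of $G$ with respect to an ample class. If $G$ is nef, we are done. Otherwise choose $C$ as in (1). If $C$ is a $(-2)$-curve, then $s_CG\in\Gamma(X)$ by induction, and Lemma~\ref{lem:cone}(2) applies.

If $C$ is a $(-1)$-curve, let $p\colon X\to X'$ contract it. Then $G=p^*G'+aC$ with $G'$ effective and $a>0$. The sheaf $p_*\CO(D)$ is a subsheaf of finite colength in $\CO(G'-mK_{X'})$. Its first cohomology thus surjects onto $H^1(G'-mK_{X'})$, and it injects into $H^1(D)=0$ by the Leray spectral sequence. By induction $G'\in\Gamma(X')$, and Lemma~\ref{lem:cone}(1) applies.
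\end{proof}

\begin{prop}\label{prop:vanishing}
Let $\Ts$ be an exceptional toric system on $X$, and suppose that $(X,\Ts)$ is deformation equivalent to a pair $(X',\Ts')$ with $\Ts'$ constructible. Then
\[
\Hom(L_i,L_j\otimes\omega^m)=0\qquad\text{for all $i,j$ and all $m\geq1$.}
\]
\end{prop}
\begin{proof}
We claim that $mK-A_I$ is not effective for any interval $I$ and any $m\geq0$. For $m=0$ this is Lemma~\ref{lem:exc}. Suppose that it is effective for some $m\geq1$. Since $-A_I$ is acyclic, Lemma~\ref{lem:adjoint} gives $mK-A_I\in\Gamma(X)$. By Lemma~\ref{lem:cone}(3), $mK_{X'}-A'_I\in\Gamma(X')$.

Let $P$ be the pullback to $X'$ of the fiber class in \eqref{eqn:hirz}. It is nef, hence nonnegative on $\Gamma(X')$. But $K_{X'}.P=-2$ and $A'_i.P\in\{0,1\}$ for all $i$, so $(mK_{X'}-A'_I).P<0$. This proves the claim.

The class of $L_i^{-1}\otimes L_j\otimes\omega^m$ has one of the forms $mK$, $mK-A_I$, or $mK+A_I=(m-1)K-A_{I^c}$. None of these is effective.
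\end{proof}

\section{Degenerations of Full Sequences}\label{sec:deg}

We now show that the vanishing just obtained lets fullness pass to a special fiber. We put a t-structure on the orthogonal $\cP$, and use it to see that the projection of a point to $\cP$ has no negative self-extensions. Such an object cannot disappear in a family. Projections of points are the main tool of \cite{Pir}, and t-structures on phantoms have been constructed in \cite{KLP}.

\subsection{Projections of Points}

In this subsection, $(L_1,\ldots,L_n)$ is an exceptional sequence of line bundles on $X$, and we assume that $T=\bigoplus L_i$ satisfies
\begin{equation}\label{eqn:star}
\Hom(T,T\otimes\omega)=\Hom(T,T\otimes\omega^2)=0.
\end{equation}
The $L_i$ form a basis of $K_0(X)\otimes\QQ$ with invertible Euler matrix, so every $P\in\cP$ has class zero there. In particular $\chi(P,P)=0$, and the Hilbert polynomial of $P$ vanishes. Hence $\cP$ contains no nonzero sheaf.

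Let $\mathsf T$ consist of the coherent sheaves having a finite filtration whose factors are quotients of $T$, and let $\mathsf F$ consist of those $V$ with $\Hom(T,V)=0$. As $\Coh(X)$ is noetherian, $(\mathsf T,\mathsf F)$ is a torsion pair. By \cite{HRS}, the complexes $P$ fitting into a triangle
\[
V_P[1]\to P\to Q_P,\qquad V_P\in\mathsf F,\quad Q_P\in\mathsf T,
\]
form the heart $\cH$ of a bounded t-structure on $\D^b(X)$. We write $\cH^j$ for its cohomology functors. Note that $T$ and all skyscraper sheaves $\CO_x$ lie in $\cH$.

The functor $\Ext^2(T,-)$ is right exact on sheaves and kills $T$ by \eqref{eqn:star}, so it vanishes on $\mathsf T$. It follows that
\begin{equation}\label{eqn:pd}
\Ext^k(T,P)=0\qquad\text{for $P\in\cH$ and $k\neq0,1$.}
\end{equation}
For any $G\in\D^b(X)$ we thus get exact sequences
\[
0\to\Ext^1(T,\cH^{j-1}G)\to\Ext^j(T,G)\to\Hom(T,\cH^jG)\to0.
\]
Consequently, if $G$ lies in $\cP$, then so do all $\cH^jG$.

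\begin{lemma}\label{lem:heart}
Let $P,P'\in\cP\cap\cH$ and $x\in X$. Then
\begin{enumerate}
\item $\Ext^k(P,P')=0$ for $k\geq3$;
\item $\Ext^1(P,P)=0$ only if $P=0$;
\item $\Ext^k(\CO_x,P)=0$ for $k\neq1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $V=V_P$. Since $X$ is a surface, the only possible contribution in degree $k\geq3$ comes from $\Ext^2(V,Q_{P'})$, which is dual to $\Hom(Q_{P'}\otimes\omega^{-1},V)$. By the definition of $\mathsf T$, it suffices to show $\Hom(T\otimes\omega^{-1},V)=0$.

The class of sheaves killed by $\Ext^2(T,-)$ is closed under quotients and extensions. By \eqref{eqn:star}, it contains $T$ and $T\otimes\omega^{-1}$. Let $W$ be a maximal subsheaf of $V$ in this class. By maximality,
\[
\Hom(T,V/W)=\Hom(T\otimes\omega^{-1},V/W)=0.
\]
We also have $\Hom(T,V)=0$, and $\Ext^1(T,V)$ injects into $\Hom(T,P)=0$. Hence $\Hom(T,W)=\Ext^1(T,W)=0$. So $W$ is a sheaf in $\cP$, and therefore zero. This gives the required vanishing.

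(2) By (1), we have $0=\chi(P,P)\geq\dim\Hom(P,P)-\dim\Ext^1(P,P)$.

(3) For $k<0$ this holds since both objects lie in $\cH$. For $k\geq3$ it holds since $X$ is a surface. Let $M$ be the image in $\cH$ of a morphism $\CO_x\to P$. As $M$ is a subobject of $P$, we have $\Hom(T,M)=0$. As it is a quotient of $\CO_x$, \eqref{eqn:pd} gives $\Ext^1(T,M)=0$. So $M\in\cP$, and the sheaves $V_M$ and $Q_M$ have the same Hilbert polynomial. Since $Q_M$ is a quotient of $\CO_x$, the sheaf $V_M$ has finite length. It lies in $\mathsf F$, so it is zero. Hence $M=0$.
\end{proof}

\begin{prop}\label{prop:point}
For every $x\in X$, the object $U=\Lambda(\CO_x)$ lies in $\cH[1]$. In particular, $\Ext^k(U,U)=0$ for $k<0$.
\end{prop}
\begin{proof}
For $P\in\cP\cap\cH$, consider the spectral sequence
\[
E_2^{p,q}=\Ext^p(\cH^{-q}U,P)\ \Longrightarrow\ \Ext^{p+q}(U,P)=\Ext^{p+q}(\CO_x,P).
\]
All $\cH^{-q}U$ lie in $\cP\cap\cH$. By Lemma~\ref{lem:heart}(1), only the columns $p=0,1,2$ can be nonzero, so no differential meets the column $p=1$. By Lemma~\ref{lem:heart}(3), we get $\Ext^1(\cH^{-q}U,P)=0$ for $q\neq0,1$. Taking $P=\cH^{-q}U$ and using Lemma~\ref{lem:heart}(2), we see that $\cH^{-q}U=0$ for these $q$. It follows that $\Hom(\cH^0U,P)=\Hom(\CO_x,P)=0$ for all $P\in\cP\cap\cH$. Hence $\cH^0U=0$ as well.
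\end{proof}

\subsection{Passing to the Special Fiber}

\begin{theorem}\label{thm:special}
Consider a projective family of toric systems $\pi\colon\cX\to S$ and a point $0\in S$. Suppose that $\Ts_0$ is exceptional and satisfies \eqref{eqn:star}, and that $\Ts_s$ is full exceptional for some $s\in S$. Then $\Ts_0$ is full.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:open}, we may assume that all $\Ts_s$ are exceptional, and they are full on a dense open subset of $S$. Fix $x\in\cX_0$. After base change along $\cX\to S$, we may also assume that $\pi$ has a section $\sigma$ through $x$.

Put $\cU=\Lambda(\CO_\sigma)$ and $\mathcal R=R\pi_*R\mathcal Hom(\cU,\cU)$. Then $\mathcal R$ is a perfect complex whose derived fiber at $0$ computes $\Ext^\bullet(U,U)$ for $U=\Lambda(\CO_x)$. By Proposition~\ref{prop:point}, a minimal free model of $\mathcal R$ over the domain $\CO_{S,0}$ has no terms in negative degrees. Its cohomology in degree zero is therefore torsion-free. It is also torsion, since $\cU$ vanishes over the locus where $\Ts_s$ is full. So it is zero.

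Thus the identity of $\cU$ vanishes over an affine neighborhood of $0$, and $U=0$. For $P\in\cP$ on $\cX_0$, we conclude that $\Ext^\bullet(\CO_x,P)=0$ for all $x$. Hence $P=0$.
\end{proof}

We can now prove the first two results from the introduction.

\begin{proof}[Proof of Main Theorem~\ref{main:1}]
Put $(X,\Ts)$ into a family as in Lemma~\ref{lem:good}. If (1) or (2) holds, then by Lemma~\ref{lem:open} it also holds on some good fiber. The toric system on that fiber is constructible by Proposition~\ref{prop:constr}. So each of (1) and (2) implies (3).

By Proposition~\ref{prop:vanishing}, (3) implies \eqref{eqn:star}, and hence (2) by Serre duality. If (2) holds, we therefore have both \eqref{eqn:star} and a full exceptional fiber in our family, and Theorem~\ref{thm:special} gives (1).

Finally, $\tv(\Ts)$ is constant in families, so (3) implies (4) by Proposition~\ref{prop:canonical}. The converse holds since canonical toric systems are constructible.
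\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:2}]
Condition (3) of Main Theorem~\ref{main:1} holds for $(X,\Ts)$, and hence for $(X',\Ts')$. If $\Ts'$ is exceptional, it is therefore full.
\end{proof}

\section{Rational $\CC^*$-Surfaces}\label{sec:cstar}

This section is devoted to Main Theorem~\ref{main:3}. We treat anticanonical surfaces first, then $\CC^*$-surfaces of Picard rank $11$, and then construct the examples of higher rank. We close with the toric example mentioned in the introduction.

\subsection{Anticanonical Surfaces}

\begin{cor}\label{cor:antican}
If $-K$ is effective, every exceptional toric system on $X$ is full. This applies to all toric surfaces, and whenever $\rho\leq10$.
\end{cor}
\begin{proof}
For $i<j$, the space $\Ext^2(L_i,L_j)$ is dual to $\Hom(L_j,L_i\otimes\omega)$. An anticanonical section embeds the latter into $\Hom(L_j,L_i)=0$. So Main Theorem~\ref{main:1} applies. The boundary of a toric surface is anticanonical. If $\rho\leq10$, then $\chi(-K)=11-\rho\geq1$, and $-K$ is effective by \eqref{eqn:dichotomy}.
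\end{proof}

A \emph{$\CC^*$-surface} is a surface with an effective $\CC^*$-action. In our case it has a rational quotient map to $\PP^1$. Its invariant irreducible curves are orbit closures and at most two pointwise fixed curves $D_\pm\cong\PP^1$, see \cite[Section 1.2]{HI}. In particular, they are all rational. The Cox ring of a rational $\CC^*$-surface is finitely generated \cite{HS}, so every nef divisor is semiample \cite{HK}.

\begin{rem}\label{rem:two}
Suppose that the orbits with nontrivial finite stabilizer all lie over two points of $\PP^1$. By the formula for the canonical class in \cite{PS}, the orbit closures over these two points, together with the fixed curves, form an anticanonical divisor. Corollary~\ref{cor:antican} thus covers these $\CC^*$-surfaces in every Picard rank.
\end{rem}

\subsection{Picard Rank 11}

\begin{theorem}\label{thm:eleven}
On a rational $\CC^*$-surface $X$ of Picard rank $11$, every exceptional toric system is full.
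\end{theorem}
\begin{proof}
Suppose that $\Ts$ is exceptional but not full. By Lemmas~\ref{lem:open} and~\ref{lem:good}, it deforms to an exceptional toric system $\Ts'$ on a good surface, and $\Ts'$ is not full by Main Theorem~\ref{main:2}. By Lemma~\ref{lem:aug} and Corollary~\ref{cor:antican}, $\Ts'$ is not an augmentation. So no $A'_I$ is effective, by Lemma~\ref{lem:minusone}.

Choose $j$ with $A_j^2=-1$. Then $K-A'_j$ is effective by \eqref{eqn:dichotomy}, and it has Euler characteristic $1$. The proof of Lemma~\ref{lem:cone}(3) shows that $G=K-A_j$ is effective on $X$. Moreover $G\neq0$. Otherwise we would have $k_i=-A_j.A_i$ for all $i$, and the self-intersection numbers of $\tv(\Ts)$ would be $(-3,-1,-3,-2,\ldots,-2)$. Blowing down would give a toric surface all of whose boundary curves have square $-2$, which is impossible. As $K^2=-1$, we have found a divisor with
\[
G>0,\qquad G^2=K.G=0,\qquad G-K\text{ acyclic}.
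\]

Take such a $G$ of minimal degree with respect to an ample class. We claim that it is nef. By Lemma~\ref{lem:adjoint}(1) and minimality, a curve $C$ with $G.C<0$ must be a $(-1)$-curve. Then $\chi(C-K)=1$, and $2K-C$ is not effective, so $C-K$ is effective. Hence $G-K=(G-C)+(C-K)$ is effective, a contradiction.

So $G$ is semiample, and it defines a fibration $f\colon X\to\PP^1$ in curves of genus one. The group $\CC^*$ permutes the fibers. It acts nontrivially on the base, since a general fiber contains no rational curve. The fibers over the open orbit are thus smooth and mutually isomorphic, and the $j$-invariant of $f$ is constant.

We now use Kodaira's theory, see \cite[Chapter V]{BHPV}. A multiple fiber of the relatively minimal model $X_0$ has type ${}_mI_b$. Since the $j$-invariant has no pole, $b=0$. Such a fiber would give an invariant curve of genus one on $X$, so there are no multiple fibers. By the canonical bundle formula, $-K_{X_0}$ is the class of a fiber. In particular $K_{X_0}^2=0$, so $X$ is the blowup of $X_0$ in a single point. The fiber through this point shows that $-K_X$ is effective. This contradicts Corollary~\ref{cor:antican}.
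\end{proof}

\subsection{Picard Rank 12 and Higher}

Let $\CC^*$ act on $\PP^2$ by $t\cdot(x_0:x_1:x_2)=(x_0:tx_1:t^2x_2)$. Choose three distinct conics $C_1,C_2,C_3$ of the form $x_0x_2=\lambda x_1^2$ with $\lambda\neq0$. They are invariant, and any two of them meet with multiplicity two in each of the points $o=(0:0:1)$ and $o'=(1:0:0)$. We blow up eleven points in turn:
\begin{itemize}
\item $p_1=o$ and the next four points $p_2,\ldots,p_5$ over $o$ on the strict transforms of $C_1$;
\item the three points $p_6,p_7,p_8$ over $o$ which follow $p_1,p_2$ on the strict transforms of $C_2$;
\item $p_9=o'$ and the next two points $p_{10},p_{11}$ over $o'$ on the strict transforms of $C_3$.
\end{itemize}
Each center is an intersection point of two invariant curves, hence fixed. The result is a rational $\CC^*$-surface $X$ with $\rho=12$ and $K^2=-2$.

Let $H$ be the class of a line, and $E_a$ the total transform of the exceptional curve over $p_a$. By the \emph{degree} of a class we mean its product with $H$. The surface $X$ contains the irreducible curves
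\begin{align*}
C_1&=2H-\textstyle\sum_{a\in N_1}E_a, & N_1&=\{1,2,3,4,5,9,10\},\\
C_2&=2H-\textstyle\sum_{a\in N_2}E_a, & N_2&=\{1,2,6,7,8,9,10\},
\end{align*}
as well as the $(-2)$-curves $E_a-E_{a+1}$ for $a\in\{1,3,4,6,7,9,10\}$.

\begin{lemma}\label{lem:noneff}
The following classes on $X$ are not effective:
\begin{enumerate}
\item $\sum_{b\in J}E_b-E_a$, if $p_a$ is neither equal nor infinitely near to any $p_b$ with $b\in J$;
\item $H-E_a-E_b-E_c$, for distinct $a,b,c$ all in $N_1$ or all in $N_2$, and the classes obtained from these by replacing $E_{10}$ with $E_{11}$;
\item $2H-E_1-E_2-E_3-E_a-E_b-E_c$, for distinct $a,b,c\in\{6,7,8,9\}$;
\item $E_a-K$, for $4\leq a\leq11$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An effective divisor of degree zero is a combination of the irreducible exceptional curves, whose classes are linearly independent. In the given class, the curve belonging to $p_a$ has coefficient $-1$.

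For the other parts, we use that an effective class remains effective after subtracting an irreducible curve which it meets negatively.

(2) A class of the first kind has product $-1$ with $C_1$ or $C_2$, and subtracting this curve leaves negative degree. A class involving $E_{11}$ has product $-1$ with $E_{10}-E_{11}$, and subtracting this curve gives a class of the first kind.

(3) The product with $C_2$ is $-1$. Subtracting $C_2$ leaves $E_d+E_{10}-E_3$ with $d\in\{6,7,8,9\}$, which is covered by (1).

(4) For $a\in\{4,6,7,9,10\}$, the class $E_a-K$ has product $-1$ with $E_a-E_{a+1}$, and subtracting this curve gives $E_{a+1}-K$. So we may assume $a\in\{5,8,11\}$. Then $E_a-K$ has product $-1$ with $C_2$, $C_1$, $C_1$, respectively, and
\begin{align*}
E_5-K-C_2&=H-E_3-E_4-E_{11},\\
E_8-K-C_1&=H-E_6-E_7-E_{11},\\
E_{11}-K-C_1&=H-E_6-E_7-E_8.
\end{align*}
These classes are covered by (2).
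\end{proof}

Table~\ref{tab:B} lists classes $B_1,\ldots,B_{14}$, the numbers $k_i=-K.B_i$, and the partial sums $\ell_i=k_1+\cdots+k_i$. Multiplying out shows that the $B_i$ form a toric system. Following Krah \cite{Kra}, we apply the isometry of $\Pic(X)$ which fixes $K$ and is $-1$ on $K^\perp$; compare \cite{KKL,MXY25} for eleven general points. Since $K^2=-2$, it is given by $D\mapsto-D-(D.K)K$. We obtain the toric system
\[
\Ts=(A_1,\ldots,A_{14}),\qquad A_i=k_iK-B_i.
\]

\begin{table}[htbp]
\[
\begin{array}{r|l|r|r||r|l|r|r}
i&B_i&k_i&\ell_i&i&B_i&k_i&\ell_i\\ \hline
1&E_3-E_2&0&0&8&E_6&1&-1\\
2&E_2-E_1&0&0&9&E_7-E_6&0&-1\\
3&E_1-E_{10}-E_{11}&-1&-1&10&E_8-E_7&0&-1\\
4&E_{10}&1&0&11&E_9-E_5-E_8&-1&-2\\
5&E_{11}-E_{10}&0&0&12&E_5-E_4&0&-2\\
6&H-E_1-E_2-E_3-E_{11}&-1&-1&13&E_4&1&-1\\
7&H-E_6-E_7-E_8-E_9&-1&-2&14&H-E_3-E_4-E_5-E_9&-1&-2
\end{array}
\]
\caption{An auxiliary toric system on $X$.}\label{tab:B}
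\end{table}

\begin{theorem}\label{thm:twelve}
The toric system $\Ts$ on $X$ is exceptional, but not full.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exc}, we have to show that no class $-A_I=B_I-k_IK$ is effective. Put $\ell_0=0$ and $\ell_{i+14}=\ell_i-2$. Every interval has the form $I=\{i+1,\ldots,j\}$ with $0\leq i\leq13$ and $i<j<i+14$, and then $k_I=\ell_j-\ell_i$. The table shows that $k_I\leq1$.

\smallskip\noindent\framebox{$k_I=1$}\quad
The pair $(i,j)$ is one of
\[
(3,4),\ (3,5),\ (7,8),\ (7,9),\ (7,10),\ (7,13),\ (11,13),\ (12,13),
\]
and $B_I$ is $E_{10},E_{11},E_6,E_7,E_8,E_9,E_5,E_4$, respectively. So Lemma~\ref{lem:noneff}(4) applies.

\smallskip\noindent\framebox{$k_I=0$}\quad
Here $-A_I=B_I$, and there are three possibilities.
\begin{itemize}
\item If $i,j\in\{0,1,2,4,5\}$, then $B_I=E_b-E_a$, with $b$ preceding $a$ in the list $3,2,1,11,10$.
\item If $i,j\in\{3,6,8,9,10,13\}$, then $B_I$ is $E_b-E_a$ with $6\leq a<b\leq9$, or $H-E_1-E_2-E_3$, or $H-E_a-E_b-E_c$ with distinct $a,b,c\in\{6,7,8,9\}$, or the sum of the last two classes.
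\item If $i,j\in\{7,11,12,14,15,16,18,19\}$, then $B_I$ is $E_b-E_a$ with $b$ preceding $a$ in the list $9,5,4$, or $H-E_a-E_b-E_c$ with $a\in\{1,2,3,10,11\}$ and distinct $b,c\in\{4,5,9\}$.
\end{itemize}
All these classes are covered by Lemma~\ref{lem:noneff}(1)--(3).

\smallskip\noindent\framebox{$k_I=-1$}\quad
Here $-A_I=B_I+K=-B_{I^c}$ and $k_{I^c}=-1$. The degree is negative unless $I^c$ lies in $\{1,\ldots,5\}$ or in $\{8,\ldots,13\}$. In the first case, $-B_{I^c}=E_{10}+E_{11}-E_a$ with $a\in\{1,2,3\}$. In the second, $-B_{I^c}=E_b+E_c-E_9$ with $b\in\{4,5\}$ and $c\in\{6,7,8\}$. Both are covered by Lemma~\ref{lem:noneff}(1).

\smallskip\noindent\framebox{$k_I\leq-2$}\quad
The degree of $B_I-k_IK$ is at most $3-6<0$.

\smallskip
Thus $\Ts$ is exceptional. On the other hand, $K-A_4=E_{10}$ is effective, so $\Ext^2(L_4,L_5)\neq0$. By Main Theorem~\ref{main:1}, $\Ts$ is not full.
\end{proof}

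\begin{proof}[Proof of Main Theorem~\ref{main:3}]
Parts (1) and (2) follow from Corollary~\ref{cor:antican} and Theorem~\ref{thm:eleven}. Theorem~\ref{thm:twelve} gives the example for $\rho=12$. For larger $\rho$, we repeatedly blow up a fixed point and augment. By Lemma~\ref{lem:aug}, the toric system stays exceptional and does not become full.
\end{proof}

\begin{rem}
The quotient map $X\to\PP^1$ of the surface of rank $12$ is given by the pencil of conics. Orbits with nontrivial finite stabilizer occur in exactly three fibers, namely those containing $C_1$, $C_2$ and the line $x_1=0$. So the number two in Remark~\ref{rem:two} is also optimal.
\end{rem}

\subsection{A Toric Example}

The nonconstructible toric system of rank $5$ found in \cite{HI} becomes constructible after a spherical twist \cite{Hoc}. In higher rank this is no longer always possible.

\begin{ex}[Nonconstructibility without $(-2)$-curves]\label{ex:toric}
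We perform ten toric blowups of $\PP^2$, naming each by the total transform of its exceptional curve. Blow up a torus fixed point on an invariant line $l$ to get $U_4$. Blow up the two fixed points on this curve to get $U_5$ and $V_1$, where the center of $U_5$ lies on $l$. Then blow up the two fixed points on $U_5$ to get $V_2$ and $V_3$. Do the same at the other fixed point of $l$, with the letters $U$ and $V$ exchanged. The resulting toric surface $X$ has the self-intersection numbers
\[
(-5,-1,-3,-1,-4,-1,-1,-1,-1,-4,-1,-3,-1),
\]
so it contains no $(-2)$-curve. Consider the toric system
\begin{align*}
\Ts=(&H-U_1-U_2-V_1-V_2,\\
&U_2-U_3-U_4,\ U_4-U_5,\ U_5,\ U_3-U_4-U_5,\ U_1-U_2-U_3,\ H-U_1,\\
&H-V_1,\ V_1-V_2-V_3,\ V_3-V_4-V_5,\ V_5,\ V_4-V_5,\ V_2-V_3-V_4).
\end{align*}
If $A_I$ has positive degree, then $-A_I$ is not effective. Otherwise, up to exchanging the letters, $-A_I=\sum_{b\in J}U_b-U_a$ with $b>a$ for all $b\in J$. For $b>a$, the center of $U_a$ is not infinitely near to that of $U_b$. So $-A_I$ is not effective, by the argument of Lemma~\ref{lem:noneff}(1). Hence $\Ts$ is exceptional, and it is full by Corollary~\ref{cor:antican}.

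The only members of $\Ts$ of square $-1$ are $U_5$ and $V_5$, and both are reducible. Thus $\Ts$ is not an augmentation. As there is no $(-2)$-curve in which to twist, the first assertion of the conjecture in \cite{Hoc} fails for $\Ts$.
\end{ex}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven. \emph{Compact complex surfaces}. Second edition, Springer, 2004.

\bibitem[BK24]{BK} L.~Borisov and K.~Kemboi. Non-existence of phantoms on some non-generic blowups of the projective plane. arXiv:2405.01683.

\bibitem[BOR20]{BOR} P.~Belmans, S.~Okawa, and A.~T. Ricolfi. Moduli spaces of semiorthogonal decompositions in families. arXiv:2002.03303.

\bibitem[dF05]{dF} T.~de Fernex. Negative curves on very general blow-ups of $\PP^2$. In \emph{Projective varieties with unexpected properties}, 199--207. De Gruyter, 2005. arXiv:math/0512631.

\bibitem[EL16]{EL} A.~Elagin and V.~Lunts. On full exceptional collections of line bundles on del Pezzo surfaces. \emph{Mosc. Math. J.} 16, 2016.

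\bibitem[EXZ17]{EXZ} A.~Elagin, J.~Xu, and S.~Zhang. On exceptional collections of line bundles on weak del Pezzo surfaces. arXiv:1710.03972.

\bibitem[HI11]{HI} A.~Hochenegger and N.~O. Ilten. Exceptional sequences on rational $\CC^*$-surfaces. arXiv:1106.4743.

\bibitem[HK00]{HK} Y.~Hu and S.~Keel. Mori dream spaces and GIT. \emph{Michigan Math. J.} 48, 2000.

\bibitem[HLSZ26]{HLSZ} Z.~He, Y.-Z. Liu, M.~Sheng, and P.~Zhou. Phantom subcategories on blow-ups of Hirzebruch surfaces. arXiv:2609.14694.

\bibitem[Hoc11]{Hoc} A.~Hochenegger. Exceptional sequences of line bundles and spherical twists -- a toric example. arXiv:1108.3734.

\bibitem[HP11]{HP} L.~Hille and M.~Perling. Exceptional sequences of invertible sheaves on rational surfaces. \emph{Compos. Math.} 147, 2011.

\bibitem[HRS96]{HRS} D.~Happel, I.~Reiten, and S.~O. Smal\o. Tilting in abelian categories and quasitilted algebras. \emph{Mem. Amer. Math. Soc.} 120, 1996.

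\bibitem[HS10]{HS} J.~Hausen and H.~S\"u\ss. The Cox ring of an algebraic variety with torus action. \emph{Adv. Math.} 225, 2010.

\bibitem[Hu18]{Hu} X.~Hu. Deformation of exceptional collections. arXiv:1805.04050.

\bibitem[KKL+25]{KKL} K.~Kemboi, D.~Krashen, T.~Liu, Y.~Liu, E.~Mackall, S.~Makarova, A.~Perry, A.-A. Robotis, and S.~Venkatesh. A looming of phantoms. arXiv:2511.05381.

\bibitem[KLP26]{KLP} A.~Kuznetsov, S.~Liu, and A.~Perry. Inducing t-structures on semiorthogonal components. arXiv:2606.26193.

\bibitem[KO95]{KO} S.~A. Kuleshov and D.~O. Orlov. Exceptional sheaves on del Pezzo surfaces. \emph{Russian Acad. Sci. Izv. Math.} 44, 1995.

\bibitem[Kra24]{Kra} J.~Krah. A phantom on a rational surface. \emph{Invent. Math.} 235, 2024.

\bibitem[LZ26]{LZ} X.~Lin and S.~Zhang. Orlov's rationality conjecture for surfaces. arXiv:2609.21807.

\bibitem[Mac07]{Mac} E.~Macr\`i. Stability conditions on curves. \emph{Math. Res. Lett.} 14, 2007.

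\bibitem[MXY25]{MXY25} S.~Ma, Y.~Xiong, and S.~Yang. A new phantom on a rational surface. arXiv:2511.07114.

\bibitem[MXY26]{MXY26} S.~Ma, Y.~Xiong, and S.~Yang. Echoes of phantoms on rational surfaces. arXiv:2608.11796.

\bibitem[Orl09]{Orl} D.~Orlov. Remarks on generators and dimensions of triangulated categories. \emph{Mosc. Math. J.} 9, 2009.

\bibitem[Pir23]{Pir} D.~Pirozhkov. Admissible subcategories of del Pezzo surfaces. \emph{Adv. Math.} 424, 2023.

\bibitem[PS11]{PS} L.~Petersen and H.~S\"u\ss. Torus invariant divisors. \emph{Israel J. Math.} 182, 2011.

\end{thebibliography}

\end{document}
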